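# A Calabi–Yau threefold of degree 34 and prime Fano varieties in spinor varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simply connected Calabi–Yau threefold of Picard rank one with invariants $(H^3,c_2\cdot H,c_3)=(34,76,-88)$. Its existence was predicted by van Enckevort and van Straten from the monodromy of a differential equation. The threefold is a linear section of the locus where a vector field on a spinor variety has rank at most two. We study this locus in every spinor variety, and obtain infinite series of smooth Fano and Calabi–Yau varieties of Picard rank one, whose degrees are the reduced tangent numbers.

## 1. Introduction

A Calabi–Yau threefold with Picard group $\mathbb ZH$ has three basic numerical invariants: the degree $H^3$, the number $c_2\cdot H$, and the Euler number $c_3$. Mirror symmetry predicts that they can be read off from the monodromy of a fourth order differential equation. In 2004 van Enckevort and van Straten [ES] carried this out for a large list of equations. Several of the triples they found did not belong to any known threefold, and they conjectured that new threefolds account for them. One of these triples is $(34,76,-88)$, attached to equation 255 in [ES, Table 1].

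We prove three results:

- In Theorem A we realise this triple.
- In Theorem B we place the threefold in a series of varieties of Picard rank one.
- In Theorem C we compute the Hilbert polynomials and degrees for the whole series.

We work over $\mathbb C$.

**The threefold.** Our main result is the following.

**Theorem A.** *There is a smooth projective simply connected threefold $Z$ with trivial canonical bundle and $\operatorname{Pic}Z=\mathbb ZH$, where $H$ is very ample, such that*
$$H^3=34,\qquad c_2(Z)\cdot H=76,\qquad c_3(Z)=-88 .$$
*Its integral cohomology is torsion-free, and $h^{1,1}(Z)=1$, $h^{2,1}(Z)=45$.*

This settles the existence question for this triple. Mirror symmetry also predicts the Gromov–Witten invariants of $Z$, which we do not compute.

**The series.** Let $S_n\subset\mathbb P^{2^{n-1}-1}$ be the spinor variety, parametrising one family of maximal isotropic subspaces in a nondegenerate quadratic space $V$ of dimension $2n$. A skew form $\omega$ on $V$ is an element of $\mathfrak{so}(V)$, so it defines a vector field on $S_n$. Its value at $U$ is $\omega|_U$. For general $\omega$ we put
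$$X_n=\{U\in S_n\mid \operatorname{rk}\omega|_U\le2\}.$$

**Theorem B.** *Let $n\ge5$ and $1\le c\le4$. A general linear section $Y_{n,c}\subset X_n$ of codimension $c$ is smooth and simply connected, of dimension $2n-3-c$. We have*
$$\operatorname{Pic}Y_{n,c}=\mathbb ZH,\qquad K_{Y_{n,c}}=(c-4)H,$$
*where $H$ is the hyperplane class, and $\mathrm H_2(Y_{n,c},\mathbb Z)$ is torsion-free. Thus $Y_{n,c}$ is a Fano variety of index $4-c$ for $c\le 3$, and a Calabi–Yau variety for $c=4$.*

The threefold of Theorem A is $Y_{5,4}$. It is an anticanonical divisor in the prime Fano fourfold $Y_{5,3}$.

**The degrees.** The Hilbert polynomial of $X_n$ is a sum of Verlinde type.

**Theorem C.** *For $n\ge5$ and $k\ge-1$ we have*
$$\chi(X_n,\mathcal O(k))=\frac1{k+2}\sum_{j=0}^{k+1}\frac{\sin^2\theta_j}{(1-\cos\theta_j)^n},\qquad \theta_j=\frac{(2j+1)\pi}{k+2}.$$
*The degree of $X_n$, and hence of every $Y_{n,c}$, is $2^{2-n}\tan^{(2n-3)}(0)$.*

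For $n=5,6,7$ the degrees are $34$, $496$ and $11056$.

**State of the art.** Other predictions of [ES] were realised by Kapustka [Kap] using primitive contractions and smoothings, by Kanazawa [Kan] using Pfaffians in weighted projective spaces, and by Miura [Miu] using Schubert varieties. The closest earlier example we know of is in [Kap]. It has $H^3=34$ and $h^0(H)=12$, but its Euler number is $-96$.

Pfaffian threefolds were studied by Rødland [Rød] and Tonoli [Ton], and $X_n$ is an orbital degeneracy locus in the sense of Benedetti–Filippini–Manivel–Tanturri [BFMT]. Cutting away the singularities of a degeneracy locus by hyperplanes is a familiar device, used for instance in [Rød, OR]. It applies here for all $n$ because the singular points are the zeros of a vector field, so they are isolated.

Sturmfels and Velasco [SV] embed the Cox ring of the blowup of $\mathbb P^{n-3}$ in $n$ points into the spinor variety, by Pfaffians closely related to those in Section 2.2. Such Cox rings are related to the Verlinde formula by Sturmfels–Xu [SX], through the toric varieties of Buczyńska–Wiśniewski [BW]. Our proofs do not use these results.

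## 2. The rank two locus

In this section we describe $X=X_n$ in local coordinates, compute its class group and its tangent bundle, and deduce Theorem B. Throughout, $n\ge5$ and $S=S_n$.

### 2.1. Local structure

**Setup.** Choose a basis $e_1^\pm,\dots,e_n^\pm$ of $V$ in which the only nonzero pairings are $(e_i^+,e_i^-)=1$. A general element of $\mathfrak{so}(V)$ is regular semisimple. So we may assume that the only possibly nonzero values of $\omega$ on the basis are
$$\omega(e_i^+,e_i^-)=-\omega(e_i^-,e_i^+)=s_i,$$
where $s_1^2,\dots,s_n^2$ are pairwise distinct.

Let $\mathcal U$ be the tautological bundle on $S$. Then $\det\mathcal U^\vee=\mathcal O(2)$ and $T_S=\bigwedge^2\mathcal U^\vee$. We define $X$ as the zero scheme of the section $\omega\wedge\omega$ of $\bigwedge^4\mathcal U^\vee$.

Let $\mathsf E$ be the set of $\epsilon\in\{\pm1\}^n$ with $\prod\epsilon_i=1$. We take $S$ to be the family containing the subspaces $U_\epsilon=\langle e_1^{\epsilon_1},\dots,e_n^{\epsilon_n}\rangle$ for $\epsilon\in\mathsf E$. The spinor coordinates $p_\epsilon$ are indexed by $\mathsf E$. The chart $S_\epsilon=\{p_\epsilon\ne0\}$ is the space of skew matrices $A=(a_{ij})$, where $A$ corresponds to the span of the vectors
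$$u_i=e_i^{\epsilon_i}+\sum_j a_{ij}e_j^{-\epsilon_j}.$$
On this chart
$$p_{\epsilon'}/p_\epsilon=\pm\operatorname{Pf}(a_{ij})_{i,j\in I},\qquad I=\{i\mid\epsilon_i\ne\epsilon_i'\}.\tag{1}$$

Let $R$ be the homogeneous coordinate ring of $\operatorname{Gr}(2,n)$. It is the ring of $\mathrm{SL}_2$-invariants of $n$ vectors $v_1,\dots,v_n\in\mathbb C^2$, generated by $b_{ij}=\det(v_i,v_j)$. It is classical that $R$ is a Gorenstein unique factorisation domain of dimension $2n-3$. The vertex is the only singular point of $\operatorname{Spec}R$.

**Lemma 2.1.** *Fix $\epsilon\in\mathsf E$ and put $r_i=\epsilon_is_i$. The substitution $b_{ij}=(r_i+r_j)a_{ij}$ identifies $X_\epsilon:=X\cap S_\epsilon$ with $\operatorname{Spec}R$.*

*Proof.* We have
$$\omega(u_i,u_j)=r_ia_{ji}-r_ja_{ij}=-(r_i+r_j)a_{ij},\tag{2}$$
and $r_i+r_j\neq0$ for $i\ne j$. The equations $\omega\wedge\omega=0$ are therefore the Plücker relations in the coordinates $b_{ij}$. ∎

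To pass between charts, we call two elements of $\mathsf E$ *adjacent* if they differ in exactly two places $i,j$. The $a_{ij}$-axis of $S_\epsilon$ then closes up to a line $\ell_{\epsilon\epsilon'}\subset X$. By (1), the only spinor coordinates that do not vanish identically on this line are $p_\epsilon$ and $p_{\epsilon'}$.

The adjacency graph on $\mathsf E$ is connected, and it remains so after removing any one vertex. Indeed, the other vertices correspond to the nonempty even subsets of $\{1,\dots,n\}$. Each can be reduced to a two-element subset by deleting pairs, and distinct two-element subsets with a common element are adjacent.

**Corollary 2.2.** *The scheme $X$ is an integral, normal, Gorenstein, rational variety of dimension $2n-3$. Its singular points are the $2^{n-1}$ points $U_\epsilon$.*

*Proof.* The integral open subschemes $X_\epsilon$ cover $X$. Adjacent charts meet, since both contain the generic point of $\ell_{\epsilon\epsilon'}$. So $X$ is integral, and the rest follows from Lemma 2.1. ∎

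### 2.2. The class group

The complement of a chart is a hyperplane section. We show that it is integral, starting with the local statement.

**Lemma 2.3.** *Let $r_1^2,\dots,r_n^2$ be pairwise distinct, and let $I\subset\{1,\dots,n\}$ be a nonempty even subset. Then*
$$f_I=\operatorname{Pf}\Big(\frac{b_{ij}}{r_i+r_j}\Big)_{i,j\in I}$$
*is a prime element of $R$. Here the diagonal entries are taken to be zero.*

*Proof.* For $J\subset I$ with $|J|=|I|/2$, let $P_J\in\operatorname{Spec}R$ be the point given by $v_i=(1,0)$ for $i\in J$ and $v_i=(0,1)$ otherwise. Then
$$f_I(P_J)=\pm\det\Big(\frac1{r_i+r_j}\Big)_{i\in J,\ j\in I\setminus J}\neq0\tag{3}$$
by Cauchy's determinant formula, because the $r_i$ are distinct.

Give $R$ the $\mathbb Z^n$-grading by the degrees in the vectors $v_i$. The degree of $f_I$ is the indicator vector of $I$. Suppose that $f_I=f'f''$, where neither factor is a unit. Factors of a homogeneous element in a $\mathbb Z^n$-graded domain are homogeneous. So the degrees of $f'$ and $f''$ are the indicator vectors of nonempty sets $I'$ and $I''$ with $I=I'\sqcup I''$.

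We may assume that $|I'|\le|I|/2$, and choose $J\supset I'$. The element $f'$ is a polynomial without constant term in the $b_{ij}$ with $i,j\in I'$. These all vanish at $P_J$, contradicting (3). Hence $f_I$ is irreducible, and it is prime since $R$ is factorial. ∎

**Proposition 2.4.** *We have $\operatorname{Cl}X=\mathbb ZH$.*

*Proof.* Fix $\epsilon\in\mathsf E$, and let $D\subset X$ be the divisor $p_\epsilon=0$. It is covered by the open subschemes $D\cap X_{\epsilon'}$ with $\epsilon'\ne\epsilon$, which are integral by (1) and Lemma 2.3. If $\epsilon',\epsilon''\ne\epsilon$ are adjacent, then the corresponding open subschemes both contain the generic point of $\ell_{\epsilon'\epsilon''}$. As the graph on $\mathsf E\setminus\{\epsilon\}$ is connected, $D$ is integral.

The complement $X\setminus D=\operatorname{Spec}R$ has trivial class group. So $\operatorname{Cl}X$ is generated by $[D]=H$, which has infinite order because it is ample. ∎

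### 2.3. The tangent bundle

On the smooth locus $X^\circ$ the form $\omega|_{\mathcal U}$ has constant rank two. Let $\mathcal K\subset\mathcal U$ be its radical, and put $\mathcal A=(\mathcal U/\mathcal K)^\vee$. This is a bundle of rank two whose determinant is trivialised by $\omega$.

**Proposition 2.5.** *In the Grothendieck group of vector bundles on $X^\circ$ we have*
$$[T_{X^\circ}]=1+[\mathcal A]\big([\mathcal U^\vee]-[\mathcal A]\big).\tag{4}$$
*In particular $K_X=-4H$.*

*Proof.* By (2), in each chart the section $\omega|_{\mathcal U}$ is a linear automorphism of the space of skew matrices. So it is transverse to the rank stratification, and the normal bundle of $X^\circ$ in $S$ is $\bigwedge^2\mathcal K^\vee$.

The sequence $0\to\mathcal A\to\mathcal U^\vee\to\mathcal K^\vee\to0$ induces a filtration of $T_S|_{X^\circ}=\bigwedge^2\mathcal U^\vee$ with graded pieces $\mathcal O$, $\mathcal A\otimes\mathcal K^\vee$ and $\bigwedge^2\mathcal K^\vee$. This gives (4). Taking determinants, we get $-K_X=2c_1(\mathcal U^\vee)=4H$. ∎

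### 2.4. Linear sections

We use two versions of the Lefschetz theorem.

- If $W\subset\mathbb P^N$ is a normal projective variety of dimension at least $4$, and $Y$ is a general hyperplane section, then $\operatorname{Cl}W\to\operatorname{Cl}Y$ is an isomorphism [RS].
- If $W\subset\mathbb P^N$ is a smooth quasiprojective variety, and $Y$ is a general hyperplane section, then $\mathrm H_i(Y,\mathbb Z)\to\mathrm H_i(W,\mathbb Z)$ is an isomorphism for $i<\dim Y$ [GM, Part II].

*Proof of Theorem B.* A general hyperplane misses the singular points of $X$. So every $Y_{n,c}$ is smooth by Bertini's theorem, and its canonical class is $(c-4)H$ by Proposition 2.5 and adjunction.

By Proposition 2.4 and [RS] we have $\operatorname{Pic}Y_{n,1}=\mathbb ZH$. As $Y_{n,1}$ is Fano, it is simply connected.

Let $\widetilde X$ be the blowup of the singular points of $X$. It is smooth, projective and rational, so $\mathrm H^3(\widetilde X,\mathbb Z)$ is torsion-free [AM]. Its exceptional divisor $E$ is a disjoint union of Grassmannians. The Gysin sequence
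$$0=\mathrm H^1(E,\mathbb Z)\to\mathrm H^3(\widetilde X,\mathbb Z)\to\mathrm H^3(X^\circ,\mathbb Z)\to\mathrm H^2(E,\mathbb Z)$$
shows that $\mathrm H^3(X^\circ,\mathbb Z)$ is torsion-free. By universal coefficients and [GM], so is $\mathrm H_2(X^\circ,\mathbb Z)\cong\mathrm H_2(Y_{n,1},\mathbb Z)$.

Every $Y_{n,c}$ has dimension at least $3$. The usual Lefschetz theorems therefore show that $\operatorname{Pic}$, $\pi_1$ and $\mathrm H_2$ do not depend on $c$. Finally, $Y_{n,4}$ is an anticanonical divisor in the Fano variety $Y_{n,3}$, so $\mathrm H^i(Y_{n,4},\mathcal O)=0$ for $0<i<\dim Y_{n,4}$. ∎

## 3. The Hilbert polynomial

We prove Theorem C by torus localisation. The contribution of each fixed point is a sum of residues, and the residue theorem converts the total into a sum over roots of unity.

**Setup.** The diagonal maximal torus of $\operatorname{Spin}(V)$ preserves $\omega$, and hence $X$. Its fixed points on $S$ are the $U_\epsilon$. We choose coordinates $t_i$ so that $p_\epsilon$ has weight $\prod_i t_i^{-\epsilon_i/2}$. By (1), the coordinate $a_{ij}$ on $S_\epsilon$ then has weight $t_i^{\epsilon_i}t_j^{\epsilon_j}$.

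For general $t$ we put
$$\Delta(z)=\prod_{i=1}^n(t_i+t_i^{-1}-z-z^{-1}),\qquad \eta=-\frac{(z-z^{-1})^2}{2\Delta(z)}\,\frac{dz}z,\qquad \rho_j=\operatorname{Res}_{z=t_j}\eta .$$
The form $\eta$ is regular at $0$ and $\infty$. It changes sign under $z\mapsto z^{-1}$, so its residue at $t_j^{-1}$ is $-\rho_j$.

**Lemma 3.1.** *Let $k\in\mathbb Z$, and put $w_i=t_i^{-(k+2)/2}$. The equivariant Euler characteristic of $\mathcal O_X(k)$ is*
$$\chi_t(k)=\sum_{j=1}^n\rho_j\sum_{\epsilon\in\mathsf E}\epsilon_j\prod_{i=1}^nw_i^{\epsilon_i}.\tag{5}$$

*Proof.* Let $h(t_1,\dots,t_n)$ be the multigraded Hilbert series of $R$. Apply the holomorphic Lefschetz formula on $S$ to an equivariant locally free resolution of $\mathcal O_X(k)$. The contribution of $U_\epsilon$ is the character of $\Gamma(X_\epsilon,\mathcal O(k))=p_\epsilon^kR$, viewed as a rational function. Thus
$$\chi_t(k)=\sum_{\epsilon\in\mathsf E}\Big(\prod_it_i^{-k\epsilon_i/2}\Big)h(t_1^{\epsilon_1},\dots,t_n^{\epsilon_n}).$$

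For $|t_i|<1$, Weyl's integration formula for $\mathrm{SL}_2$ gives
$$h(t)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=1}\frac{-\frac12(z-z^{-1})^2}{\prod_i(1-t_iz)(1-t_iz^{-1})}\,\frac{dz}z=\Big(\prod_it_i^{-1}\Big)\sum_j\rho_j .$$
The form $\eta$ is unchanged when we invert any $t_i$. Hence
$$h(t_1^{\epsilon_1},\dots,t_n^{\epsilon_n})=\Big(\prod_it_i^{-\epsilon_i}\Big)\sum_j\epsilon_j\rho_j,$$
and (5) follows. ∎

*Proof of Theorem C.* Put $m=k+2\ge1$, and
$$P_\pm=\prod_i(w_i\pm w_i^{-1}),\qquad\tau(z)=\frac{1-z^m}{1+z^m}.$$
The indicator function of $\mathsf E$ in $\{\pm1\}^n$ is $\frac12(1+\prod_i\epsilon_i)$, and $(w_j-w_j^{-1})/(w_j+w_j^{-1})=\tau(t_j)$. So (5) becomes
$$\chi_t(k)=\tfrac12P_+\sum_j\rho_j\tau(t_j)+\tfrac12P_-\sum_j\rho_j\tau(t_j)^{-1}.$$

The form $\tau^{\pm1}\eta$ is invariant under $z\mapsto z^{-1}$, so it has equal residues at $t_j$ and $t_j^{-1}$. Its other poles are among the points $\zeta=e^{\sqrt{-1}\theta}$ with $\zeta^m=\mp1$. The residue at such a point is $-4\sin^2\theta/(m\Delta(\zeta))$. The residue theorem therefore gives
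$$\chi_t(k)=\frac{P_+}m\sum_{\zeta^m=-1}\frac{\sin^2\theta}{\Delta(\zeta)}+\frac{P_-}m\sum_{\zeta^m=1,\ \zeta\ne1}\frac{\sin^2\theta}{\Delta(\zeta)}.$$
As $t$ tends to the identity we have $P_+\to2^n$, $P_-\to0$ and $\Delta(\zeta)\to2^n(1-\cos\theta)^n$. This proves the formula.

To compute the degree we pair conjugate roots of unity, and write
$$\chi(X,\mathcal O(k))=\frac2m\sum_{\substack{0<j<m\\ j\text{ odd}}}\frac{\sin^2(j\pi/m)}{(1-\cos(j\pi/m))^n}.$$
The function $\sin^2\theta/(1-\cos\theta)^n$ is asymptotic to $2^n\theta^{2-2n}$ at $0$. On $(0,\pi]$ it is bounded by a constant multiple of $\theta^{2-2n}$. By dominated convergence,
$$\frac{\deg X}{(2n-3)!}=2^{n+1}\sum_{j>0\text{ odd}}(j\pi)^{2-2n}.$$
The expansion $\tan x=\sum_{j>0\text{ odd}}8x/(j^2\pi^2-4x^2)$ shows that the coefficient of $x^{2n-3}$ in $\tan x$ is $2^{2n-1}$ times the same sum. Hence $\deg X=2^{2-n}\tan^{(2n-3)}(0)$. ∎

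**Corollary 3.2.** *We have $\chi(Y_{n,c},\mathcal O(1))=2^{n-1}-c$.*

*Proof.* By Theorem C, the values of $\chi(X,\mathcal O(k))$ at $k=1,0,-1$ are $2^{n-1},1,0$. The value at $k=-2$ is zero by (5), since $\sum_{\epsilon\in\mathsf E}\epsilon_j=0$. The value at $k=-3$ is zero by Serre duality, as $X$ is Gorenstein with $K_X=-4H$. The claim follows from the Koszul complex of the $c\le4$ linear equations. ∎

## 4. The threefold

We now take $n=5$, so that $S$ is the spinor tenfold of degree $12$ in $\mathbb P^{15}$, and we put $Z=Y_{5,4}$. To compute $c_3(Z)$ from (4) we need one intersection number that the Hilbert polynomial does not provide.

Write $c_i=c_i(\mathcal U^\vee)$ and $\sigma=c_3/2$, in the rational cohomology of $S$.

**Lemma 4.1.** *On $S$ we have*
$$\operatorname{ch}(\mathcal U^\vee)=5+2H+\big(\sigma-\tfrac23H^3\big)+(\text{terms of codimension}\ge4),$$
*and $\int_Z\sigma=20$.*

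*Proof.* A non-isotropic vector of $V$ gives a nowhere vanishing section of $\mathcal U^\vee$, so $c_5=0$. The sequence $0\to\mathcal U\to V\otimes\mathcal O\to\mathcal U^\vee\to0$ gives $c(\mathcal U)c(\mathcal U^\vee)=1$. Starting from $c_1=2H$, the parts of this relation in codimension $2$, $4$, $6$ and $8$ read
$$c_2=2H^2,\qquad c_4=4H\sigma-2H^4,\qquad\sigma^2=4H^3\sigma-2H^6,\qquad c_4^2=0 .$$
The first equation and Newton's identities give the Chern character. The other three give $12\sigma H^5=7H^8$. Since $H^{10}=12$, we obtain
$$\sigma H^7=7,\qquad\sigma^2H^4=4\cdot7-2\cdot12=4 .$$

Let $\mathcal E$ be a bundle of rank five. If the locus where a section of $\bigwedge^2\mathcal E$ has rank at most two has codimension three, then its class is $c_1(\mathcal E)c_2(\mathcal E)-c_3(\mathcal E)$ [HT]. So $[X]=4H^3-2\sigma$, and
$$\int_Z\sigma=(4H^3-2\sigma)\,\sigma H^4=4\cdot7-2\cdot4=20 .$$
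∎

The same class gives $\deg X=4\cdot12-2\cdot7=34$, in agreement with Theorem C.

*Proof of Theorem A.* By Theorem B, $Z$ is a simply connected Calabi–Yau threefold with $\operatorname{Pic}Z=\mathbb ZH$. As $\mathrm H_1(Z,\mathbb Z)$ and $\mathrm H_2(Z,\mathbb Z)$ are torsion-free, Poincaré duality and universal coefficients show that the whole integral cohomology is torsion-free.

We have seen that $H^3=34$. Corollary 3.2 and Riemann–Roch give
$$12=\chi(Z,\mathcal O(1))=\frac{34}6+\frac{c_2(Z)\cdot H}{12},$$
so $c_2(Z)\cdot H=76$.

Put $b=c_2(\mathcal A)|_Z$. Since $c_1(\mathcal A)=0$, we have $\operatorname{ch}(\mathcal A|_Z)=2-b$. The normal bundle of $Z$ in $X^\circ$ is $\mathcal O(1)^{\oplus4}$. So (4) and Lemma 4.1 give
$$\begin{aligned}\operatorname{ch}(T_Z)&=1+(2-b)\big(3+2H+b+\sigma-\tfrac23H^3\big)-4e^H\\&=3-(b+2H^2)+2(\sigma-bH-H^3).\end{aligned}$$
As $c_1(Z)=0$, we have $\operatorname{ch}_2(T_Z)=-c_2(Z)$ and $\operatorname{ch}_3(T_Z)=\frac12c_3(Z)$. The first equality gives $bH=76-2\cdot34=8$. The second then gives
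$$c_3(Z)=4\,(20-8-34)=-88 .$$

Finally, $h^{2,0}(Z)=0$ and $\operatorname{Pic}Z=\mathbb ZH$ imply $h^{1,1}(Z)=1$. From $c_3(Z)=2(h^{1,1}-h^{2,1})$ we get $h^{2,1}(Z)=45$. ∎
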